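\documentclass[pra,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Optical and acoustic phonon bands of dipolar condensates in lattices,
derived from the continuous Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dispersion relations for phonon modes of a dipolar Bose-Einstein condensate
in an optical lattice are derived from the continuous Gross-Pitaevskii
equation, without an ansatz for the droplets or for their motion. For deep
one- and two-dimensional lattices, with uniform or periodically modulated
filling, the optical and acoustic branches are obtained with error bounds
valid in the whole Brillouin zone. The onsite nonlinearity is not treated as
a perturbation. Owing to a sum rule, the deformation of symmetric droplets
affects the dipolar dispersion of the optical branches only at relative
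order $\varepsilon^{4}$, where $\varepsilon$ is the ratio of the droplet size
to the lattice spacing, whereas point-droplet models err at order
$\varepsilon^{2}$. For repulsive contact interactions in one dimension, an
exact dispersion relation is found at any lattice depth and any interaction
strength. It shows that all bands are strictly monotonic, and that the
optical branch always propagates, with a negative group velocity. Repulsive
dipole-dipole interactions invert this branch, which no local repulsive
nonlinearity can do.
\end{abstract}

\maketitle

\section{Introduction}

Bose-Einstein condensates (BECs) loaded into optical lattices (OLs) have a
band spectrum of collective excitations, which can be measured by means of
the Bragg spectroscopy \cite{Fabbri}. For contact interactions, this spectrum
has been computed numerically and in the tight-binding approximation
\cite{Kramer}, and analytically for well separated Kronig-Penney barriers
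\cite{Danshita}. The tight-binding reduction of the Gross-Pitaevskii equation
(GPE) has been justified rigorously for a single band and a weak local
nonlinearity \cite{Pelinovsky}.

Dipole-dipole interactions (DDIs) \cite{reviews} couple fragments of the
condensate even when the tunneling between them is negligible. This gives
rise to shared density modes in stacks of layers \cite{stacks} and in arrays
of tubes \cite{tubes}, and to the transfer of center-of-mass oscillations
between separate clouds \cite{drag}. In a stack, the latter oscillations form
a band of the optical-phonon type \cite{Huang}.

Maluckov \textit{et al.} \cite{source} combined the tunneling and the
center-of-mass motion in one model. They supplemented the discrete GPE for a
one-dimensional (1D) chain of point-like droplets by Newton's equations for
their positions, and found an acoustic and an optical branch on the uniform
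background. They concluded that the optical mode does not propagate without
the DDI, and that the repulsive DDI makes its frequency fall with the growth
of the wavenumber. Two-dimensional (2D) lattices and modulated backgrounds,
such as those of Ref.~\cite{patterns}, were left as open problems. Later
works treated phonons in insulating arrays, by adding displacements to the
Hubbard model \cite{Yukalov}, or through the dynamical matrix of point
dipoles, which has topological bands in 2D \cite{DiLiberto}. To our
knowledge, none of these descriptions of the coupled phonon branches has been
derived from the underlying wave equation with a bound on the error. The
issue is a real one, as the droplets are soft and the wells are anharmonic,
and the anharmonic frequency shift is asymptotically much larger than the
dipolar bandwidth.

The present work obtains both kinds of branches from the continuous GPE. The
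main result is a pair of dispersion relations, Eqs.~(\ref{HF}) and
(\ref{LF}), with controlled remainders. They apply to deep 1D and 2D
lattices, including those in three-dimensional space, with any number of
droplets per period. The known point-dipole matrix is the leading term of the
first relation. The second result is the exact relation (\ref{exact}) for the
1D condensate without the DDI, which fixes the direction of every band at an
arbitrary lattice depth. Together, they revise both of the above-mentioned
conclusions of Ref.~\cite{source}: the optical mode propagates without the
DDI, as a backward wave, and the repulsive DDI inverts its band.

\section{The model}

In units with $\hbar$ and the atomic mass equal to $1$, the GPE in $d\leq3$
dimensions is
\begin{equation}
i\psi_{t}=-\tfrac{1}{2}\nabla^{2}\psi+V\psi+\left(W\ast|\psi|^{2}\right)\psi ,
\label{GPE}
\end{equation}
where the real even kernel $W$ includes the contact interaction and the DDI.
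The background is a solution $\psi=\phi(x)e^{-i\mu t}$ with a positive
periodic $\phi$, and $n=\phi^{2}$ is its density. The periods form a 1D or 2D
lattice of vectors $R$, and the remaining directions, if any, are confined.
Norms and scalar products refer to $L^{2}$ on one cell of this lattice. The
cell contains $p$ potential wells, centered at sites $x_{a}$, $a=1,\dots,p$.
For instance, $p=1$ for the uniform state and $p=2$ for a double-periodic one.

A deep OL is described by
\begin{equation}
V(x)=\varepsilon^{-2}\mathcal{V}(\varepsilon x),\qquad\varepsilon\ll1 .
\label{V}
\end{equation}
The fixed smooth function $\mathcal{V}$ has bounded derivatives of orders two
to four, and is bounded below by a positive multiple of the squared distance
to the nearest site. Near each site it equals
$\frac{1}{2}\sum_{i}\Omega_{i}^{2}y_{i}^{2}+O(|y|^{4})$, where $y$ is the
deviation from the site. For the sinusoidal lattice whose depth is $s$ recoil
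energies, with the well frequency taken as the unit, the spacing is
$1/\varepsilon$ and $\varepsilon=1/(\pi s^{1/4})$.

Below, $C$ and the constants in the symbols $O(\cdot)$ do not depend on
$\varepsilon$, on the wave vector, or on the interaction strengths $\lambda$
and $\eta$ introduced next. Exponentially small quantities are denoted by
$\tau=\exp[-1/(C\varepsilon^{2})]$, where $C$ may change from line to line.
We fix $r>0$ so that the sites are at least $5r/\varepsilon$ apart. The
kernel and its Fourier transform are assumed to obey
\begin{equation}
|\hat{W}|\leq\lambda\leq C,\qquad
|\partial^{j}W(x)|\leq\frac{C\eta\,\varepsilon^{j}}{|\varepsilon x|^{3}}
\quad\text{for }|\varepsilon x|\geq r,\ 0\leq j\leq4,
\label{W}
\end{equation}
with $\eta\leq\min(\lambda,C\varepsilon^{2})$. Thus $\lambda$ measures the
onsite nonlinearity, which need not be small, and $\eta$ is the DDI energy of
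atoms in adjacent wells. The three-dimensional DDI and its quasi-1D and
quasi-2D forms, with a tail $\sim\gamma/|x|^{3}$, satisfy Eq.~(\ref{W}) with
$\eta=|\gamma|\varepsilon^{3}$.

Let $B_{a}$ be the ball of radius $r/\varepsilon$ around $x_{a}$, and let
$\chi_{a}$ be a smooth radial cutoff, supported inside $B_{a}$ and equal to
$1$ up to half of its radius. The population and the normalized wave function
of droplet $a$ are
\begin{equation}
N_{a}=\int_{B_{a}}n\,dx,\qquad e_{a}=\chi_{a}\phi/\|\chi_{a}\phi\| .
\end{equation}

\section{Normal excitation modes}

Adding the perturbation
$\mathrm{Re}(ue^{-i\omega t})+i\,\mathrm{Im}(ve^{-i\omega t})$ to $\phi$ and
linearizing Eq.~(\ref{GPE}), one arrives at the Bogoliubov equations,
\begin{gather}
L_{+}u=\omega v,\qquad L_{-}v=\omega u,  \label{BdG} \\
L_{-}=-\tfrac{1}{2}\nabla^{2}+V+W\ast n-\mu,\qquad L_{+}=L_{-}+2X,\qquad
Xf=\phi\,W\ast(\phi f).  \notag
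\end{gather}
The density perturbation is $2\phi u$. Bloch modes acquire the factor
$e^{ik\cdot R}$ under the shift by $R$. For $w=(u,v)$, Eq.~(\ref{BdG}) reads
$\mathcal{L}w=\omega\sigma w$, where
$\mathcal{L}=\mathrm{diag}(L_{+},L_{-})$ and $\sigma(u,v)=(v,u)$. We write
$[w,w']=\langle w,\sigma w'\rangle$.

Since $L_{-}\phi=0$, one has
$\langle\phi f,L_{-}\phi f\rangle=\frac{1}{2}\int n|\nabla f|^{2}dx$. Hence
$L_{-}\geq0$, and its only zero mode is $\phi$, at $k=0$. The squared
frequencies are the eigenvalues of the self-adjoint operator
$M=L_{-}^{1/2}L_{+}L_{-}^{1/2}$.

\subsection{Dispersion relations}

\textit{Contact interactions.} Let $d=1$, let $V$ be any continuous potential
with period $\Lambda$, and let $\phi>0$ have the same period. Let the term
$W\ast n$ be replaced by a local nonlinearity $G(n)$ with $G'\geq0$, the
usual case being $G=gn$. Then the positive frequencies obey the exact
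relation
\begin{equation}
\cos(k\Lambda)=\Delta(\omega)\equiv\tfrac{1}{2}\left[\mathrm{tr}\,
\mathcal{M}(\omega)-z_{0}(\omega)-1/z_{0}(\omega)\right],  \label{exact}
\end{equation}
where $\mathcal{M}$ is the $4\times4$ transfer matrix of Eq.~(\ref{BdG}) over
a period, and $z_{0}>1$ is its largest eigenvalue. The bands
$\omega_{1}(k)\leq\omega_{2}(k)\leq\dots$ can touch but cannot overlap.
\textit{On $0\leq k\leq\pi/\Lambda$, the odd bands strictly increase and the
even bands strictly decrease.}

\textit{Dipolar condensates in deep lattices.} Choose any one of the well
frequencies as the unit, and let $m$ be the number of pairs $\alpha=(a,i)$
with $\Omega_{i}=1$. The backgrounds are assumed to satisfy three conditions
for small $\varepsilon$, with a fixed $\kappa>0$.
\begin{enumerate}
\item[(i)] The quantities $|\mu|$, $\sup|W\ast n|$, $\|\phi\|$ and $1/N_{a}$
are bounded.
\item[(ii)] At $k=0$, $\langle f,L_{\pm}f\rangle\geq\kappa\|f\|^{2}$ for $f$
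orthogonal to all $e_{a}$.
\item[(iii)] At $k=0$, the operator $\mathcal{L}-\sigma$ has at most $m$
eigenvalues in $(-\kappa,\kappa)$.
\end{enumerate}
Condition (ii) says that each droplet is stable at a fixed population. It
does not exclude the modulational instability of the array. Condition (iii)
says that no internal mode of a droplet resonates with its center-of-mass
motion. All three are verified for an explicit range of parameters in
Sec.~\ref{validity}.

For $x\in B_{a}$ and $x'\in B_{b}$, define
\begin{equation}
K(x-x')={\sum_{R}}'e^{ik\cdot R}\,W(x-x'-R),\qquad
|\partial^{j}K|\leq C\eta\varepsilon^{j}\quad(j\leq4),  \label{K}
\end{equation}
where the prime excludes $R=0$ if $a=b$. The bound follows from
Eq.~(\ref{W}), as the lattice is at most two-dimensional.

There are exactly $m$ high-frequency (HF) branches in a fixed neighborhood of
$\omega=1$. They are real, and are given by
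\begin{gather}
\omega_{\mathrm{HF}}^{2}(k)=\mathrm{eig}\left[\mathsf{A}+\Phi(k)\right]
+O(\eta\varepsilon^{5}+\tau),  \label{HF} \\
\Phi_{ai,bj}(k)=-\frac{1}{\sqrt{N_{a}N_{b}}}\int_{B_{a}}\!\int_{B_{b}}
n(x)\,\partial_{i}\partial_{j}K(x-x')\,n(x')\,dx'dx,  \notag
\end{gather}
where eig stands for the ordered eigenvalues. The real symmetric matrix
$\mathsf{A}$ does not depend on $k$ and does not couple different wells. Its
blocks are
\begin{equation}
\mathsf{A}_{ai,aj}=\frac{1}{N_{a}}\int_{B_{a}}n\,\partial_{i}\partial_{j}V\,dx
+O(\varepsilon^{4}).  \label{A}
\end{equation}
If $V$ and $\phi$ are even with respect to each site, the remainder in
Eq.~(\ref{HF}) improves to $O(\eta\varepsilon^{6}+\tau)$. This should be
compared to the size of $\Phi$, which is $O(\eta\varepsilon^{2})$.

To describe the low-frequency (LF) branches, let $P$ project onto the $p$
lowest Bloch states of $L_{-}$ at given $k$. Let $f_{a}$ be the symmetric
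orthonormalization of the vectors $Pe_{a}$, and set
$\mathsf{E}_{ab}(k)=\langle f_{a},L_{-}f_{b}\rangle$. This is the hopping
matrix in the self-consistent potential; for $p=1$ it is just the lowest
Bloch energy. Next, the response of a droplet to a change of its population,
with the other droplets frozen, is defined by the linearized stationary
equation in $B_{a}$,
\begin{equation}
L_{-}g_{a}+2\phi\,W\ast\left[\phi(e_{a}+g_{a})\right]=2N_{a}\mu_{a}'e_{a},
\qquad\langle e_{a},g_{a}\rangle=0,\qquad g_{a}|_{\partial B_{a}}=0,
\label{response}
\end{equation}
in which the convolution extends over $B_{a}$ only. The number $\mu_{a}'$ and
the function $\rho_{a}=\phi(e_{a}+g_{a})/\sqrt{N_{a}}$ represent the
derivatives of the droplet's chemical potential and density with respect to
$N_{a}$. The $p$ lowest branches are
\begin{gather}
\omega_{\mathrm{LF}}^{2}(k)=\left[1+O(\tau)\right]\mathrm{eig}\left[
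\mathsf{E}(\mathsf{E}+2\mathsf{G})\right],  \label{LF} \\
\frac{\mathsf{G}_{ab}}{\sqrt{N_{a}N_{b}}}=\mu_{a}'\delta_{ab}
+\int_{B_{a}}\!\int_{B_{b}}\rho_{a}(x)K(x-x')\rho_{b}(x')\,dx'dx
-\sum_{c,i}\frac{N_{c}}{\Omega_{i}^{2}}\left(F_{ca}^{i}\right)^{\ast}F_{cb}^{i}
+O(\eta^{2}\varepsilon^{3}+\lambda\tau).  \label{G}
\end{gather}
Here $\mathsf{G}$ is Hermitian, $F_{cb}^{i}=\partial_{i}K(x_{c}-x_{b})$, and
$i$ runs over all $d$ axes. The last sum, which is
$O(\eta^{2}\varepsilon^{2})$, is the feedback of the displacements on the
density wave. Condition (iii) is not needed for Eqs.~(\ref{LF}) and
(\ref{G}).

The rest of this section proves these statements.

\subsection{Contact interactions at an arbitrary lattice depth}

The symplectic structure of $\mathcal{M}$ was used in Ref.~\cite{Bronski} to
study instabilities. The separation of a real pair of multipliers, which
leaves a Hill-type discriminant, is known from Papanicolaou's theory of the
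periodic elastic beam \cite{beam}. We show that the Bogoliubov problem has
the same property.

In the local case $X=nG'(n)\geq0$ is a function. The substitution
$u=\phi f_{1}$, $v=-\phi f_{2}$ turns Eq.~(\ref{BdG}) into
\begin{equation}
\frac{dY}{dx}=\left[
\begin{array}{cccc}
0 & 1/n & 0 & 0 \\
4nX & 0 & 2\omega n & 0 \\
0 & 0 & 0 & 1/n \\
2\omega n & 0 & 0 & 0
\end{array}
\right]Y,\qquad Y=\left[
\begin{array}{c}
f_{1} \\ nf_{1}' \\ f_{2} \\ nf_{2}'
\end{array}
\right].  \label{system}
\end{equation}
For $\omega>0$, all coefficients are nonnegative, and those in positions
$12$, $23$, $34$ and $41$ are positive. Therefore, all terms of the iteration
series for $\mathcal{M}$ have nonnegative entries, and the terms of orders
zero to three already make every entry positive. By the Perron theorem,
$\mathcal{M}$ has a simple positive eigenvalue $z_{0}$ which exceeds the
moduli of all others. The coefficient matrix is traceless, so
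$\det\mathcal{M}=1$ and $z_{0}>1$.

For any two solutions, differentiation shows that
$Y_{1}\tilde{Y}_{2}-Y_{2}\tilde{Y}_{1}+Y_{3}\tilde{Y}_{4}-Y_{4}\tilde{Y}_{3}$
is constant. Thus $\mathcal{M}$ is symplectic, and its characteristic
polynomial is $(z-z_{0})(z-1/z_{0})(z^{2}-2\Delta z+1)$, with $\Delta$ real
and continuous in $\omega>0$. A Bloch multiplier $e^{ik\Lambda}$ can only be
a root of the last factor, which proves Eq.~(\ref{exact}).

Since $M\geq L_{-}^{2}$, all the bands are positive, except for
$\omega_{1}(0)=0$. By Eq.~(\ref{exact}), a frequency determines at most one
$k\in[0,\pi/\Lambda]$. Each continuous function $\omega_{j}(k)$ is therefore
one-to-one, hence strictly monotonic. If two bands overlapped in an interval,
they would share a frequency at the same interior value of $k$. This is
impossible, because $e^{ik\Lambda}$ is then a simple multiplier. Finally,
$|\Delta|>1$ inside a gap, so $\Delta$ takes the same value, $+1$ or $-1$, at
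both of its ends. Hence the top of each band and the bottom of the next one
lie at the same $k$, which is also true if the gap is closed. The first band
increases, and the directions of the subsequent ones alternate.

\subsection{Localization of the droplets}

We now turn to the deep lattice. Because $V\geq0$ has bounded second
derivatives, $|\nabla V|^{2}\leq CV$. Suppose that
$(-\frac{1}{2}\nabla^{2}+V+U)f=q$, where $U(x)$ is bounded and may be a
matrix, and $f$ is periodic or obeys the Dirichlet condition in $B_{a}$.
Following Agmon \cite{Agmon}, multiply the equation by $e^{2\Theta}f^{\ast}$,
with $\Theta=\beta\min(V,V_{\max})$, and integrate:
\begin{equation*}
\tfrac{1}{2}\|\nabla(e^{\Theta}f)\|^{2}+\mathrm{Re}\left\langle e^{\Theta}f,
\left(V-\tfrac{1}{2}|\nabla\Theta|^{2}+U\right)e^{\Theta}f\right\rangle
=\mathrm{Re}\langle e^{\Theta}f,e^{\Theta}q\rangle .
\end{equation*}
For a small fixed $\beta$, $|\nabla\Theta|^{2}\leq V$. The potential term is
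then positive outside a region where $V$, and hence $\Theta$, is bounded.
Letting $V_{\max}\rightarrow\infty$, we obtain
\begin{equation}
\|e^{\beta V}f\|+\|e^{\beta V}\nabla f\|\leq
C\left(\|f\|+\|e^{\beta V}q\|\right).  \label{decay}
\end{equation}
By (i), this applies to $\phi$. Moreover, $\nabla^{2}\phi\geq-C\phi$, so
$\phi(x)$ is bounded by a multiple of its $L^{2}$ norm in the unit ball
around $x$. Thus $\phi\leq Ce^{-\beta V}$, with a smaller $\beta$. It follows
that the moments of the droplets are bounded, that $\phi=O(\tau)$ outside the
regions where $\chi_{a}=1$, and that $L_{-}e_{a}=O(\tau)$.

Split the kernel as $W=W_{1}+W_{2}$, where $W_{1}=\chi(\varepsilon x)W$, and
the smooth radial function $\chi(y)$ equals $1$ at $|y|\leq2r$ and $0$ at
$|y|\geq3r$. Then $|\hat{W}_{1}|\leq C\lambda$, and
$|\partial^{j}(W_{2}\ast n)|\leq C\eta\varepsilon^{j}$. Only $W_{1}$ acts
inside a ball, and only $W_{2}$ acts between different balls. Let
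$X^{0}f=\phi\,W_{1}\ast(\phi f)$, $L_{+}^{0}=L_{-}+2X^{0}$ and
$\mathcal{L}^{0}=\mathrm{diag}(L_{+}^{0},L_{-})$, all taken at $k=0$. The term
$X^{0}f$ contains the factor $\phi$, so it may be included in $q$ in
Eq.~(\ref{decay}). Also, the commutator of $X^{0}$ and $\chi_{a}$ is
$O(\lambda\tau)$. Consequently, multiplying a normalized mode of
$\mathcal{L}^{0}$ with a bounded frequency by $\chi_{a}$ produces an error
$O(\tau)$ in its equation.

To compare different $k$, choose a smooth phase with
$\theta(x+R)=\theta(x)+k\cdot R$, which vanishes on $B_{1},\dots,B_{p}$ and
has first and second derivatives $O(\varepsilon)$. After factoring out
$e^{i\theta}$, all operators act on periodic functions, and
\begin{equation}
L_{-}(k)=L_{-}(0)+T,\qquad X(k)=X^{0}+Z+O(\lambda\tau).  \label{split}
\end{equation}
Here $T=-i\nabla\theta\cdot\nabla-\frac{i}{2}\nabla^{2}\theta
+\frac{1}{2}|\nabla\theta|^{2}$ is $O(\varepsilon)$ as an operator from
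$H^{1}$ to $L^{2}$, and it annihilates functions supported in the balls. The
operator $Z=O(\eta)$ has the kernel $\phi(x)K(x-x')\phi(x')$ on the balls, and
vanishes elsewhere. The remainder comes from restricting the two factors
$\phi$ in $X$ to the balls.

The rigid displacement of a droplet is represented by
$\bar{w}_{ai}=(\bar{u}_{ai},\bar{v}_{ai})$, with
\begin{equation}
\bar{u}_{ai}=-N_{a}^{-1/2}\chi_{a}\partial_{i}\phi,\qquad
\bar{v}_{ai}=N_{a}^{-1/2}\chi_{a}(x-x_{a})_{i}\,\phi .
\end{equation}
The equation $L_{-}\phi=0$ implies the identities
\begin{equation}
L_{-}(x_{i}\phi)=-\partial_{i}\phi,\qquad
L_{+}^{0}\partial_{i}\phi=-\phi\,\partial_{i}(V+W_{2}\ast n),  \label{Kohn}
\end{equation}
which underlie Kohn's theorem \cite{Kohn}. The onsite interaction is absent
from their right-hand sides. The second identity also shows that
Eq.~(\ref{decay}) applies to $\partial_{i}\phi$. Since
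$\partial_{i}V=\Omega_{i}^{2}(x-x_{a})_{i}+O(\varepsilon^{2}|x-x_{a}|^{3})$,
we conclude that
\begin{equation}
L_{-}\bar{v}_{ai}=\bar{u}_{ai}+O(\tau),\qquad
L_{+}^{0}\bar{u}_{ai}=\Omega_{i}^{2}\bar{v}_{ai}+O(\varepsilon^{2}),\qquad
\langle\bar{u}_{ai},\bar{v}_{bj}\rangle=\tfrac{1}{2}\delta_{ab}\delta_{ij}+O(\tau),
\label{rigid}
\end{equation}
and $\langle e_{b},\bar{u}_{ai}\rangle=O(\tau)$.

\subsection{The optical branches}

\textit{Reduction to a finite matrix.} We use a version of the standard
Feshbach-Schur method. Let $\mathcal{H}$ be either $\mathcal{L}^{0}$ or
$\mathcal{L}(k)$. Suppose that $m$ vectors
$w_{\alpha}=\bar{w}_{\alpha}+O(\varepsilon^{2})$ satisfy
\begin{equation}
[w_{\alpha},w_{\beta}]=\delta_{\alpha\beta},\qquad
\mathcal{H}w_{\alpha}=\sum_{\beta}\sigma w_{\beta}h_{\beta\alpha}+r_{\alpha},
\qquad\|r_{\alpha}\|\leq\varrho ,  \label{trial}
\end{equation}
where $\varrho$ and $h-1$ are $O(\varepsilon^{2})$. We claim that
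$\mathcal{H}w=\omega\sigma w$ has exactly $m$ frequencies in a fixed disk
around $1$, that they are real, and that they differ by $O(\varrho^{2})$ from
the eigenvalues of
$H_{\alpha\beta}=\langle w_{\alpha},\mathcal{H}w_{\beta}\rangle$. Further,
the space of the corresponding modes has a basis $w_{\alpha}+O(\varrho)$.

Indeed, $\mathcal{L}(0)-\mathcal{L}^{0}=O(\eta)$. By (iii) and
Eq.~(\ref{rigid}), $\mathcal{L}^{0}-\sigma$ has $m$ eigenvalues
$O(\varepsilon^{2})$, whose eigenspace $\mathcal{N}$ is within
$O(\varepsilon^{2})$ of the span of $w_{\alpha}$. Its other eigenvalues are at
least $\kappa/2$ in modulus. Let $\mathcal{Y}$ consist of the vectors $y$ with
$[w_{\alpha},y]=0$ for all $\alpha$. These conditions bound the component of
$y$ in $\mathcal{N}$ by $C\|y_{\perp}\|$, where $y_{\perp}$ is the component
in $\mathcal{N}^{\perp}$. Thus $y\mapsto y_{\perp}$ maps $\mathcal{Y}$ onto
$\mathcal{N}^{\perp}$ with a bounded inverse, and changes the quadratic form
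of $\mathcal{L}^{0}-\sigma$ by $O(\varepsilon^{2})$ only. The compression of
$\mathcal{L}^{0}-\sigma$ to $\mathcal{Y}$ therefore has a bounded inverse.
This inverse is also bounded from $L^{2}$ to $H^{1}$, as the form is at least
$\frac{1}{2}\|\nabla y\|^{2}-C\|y\|^{2}$. By Eq.~(\ref{split}) and the Neumann
series, the same holds for $\mathcal{H}-\omega\sigma$, for complex $\omega$ in
a small fixed disk around $1$.

Now write $w=\sum_{\alpha}c_{\alpha}w_{\alpha}+y$ with $y\in\mathcal{Y}$. The
two parts are coupled only by
$\langle y,(\mathcal{H}-\omega\sigma)w_{\alpha}\rangle
=\langle y,r_{\alpha}\rangle$. The elimination of $y=O(\varrho)|c|$ leaves
\begin{equation*}
\left[H-\omega+O(\varrho^{2})\right]c=0,
\end{equation*}
with a remainder analytic in $\omega$. Switch this remainder on continuously.
As $H$ is Hermitian, the zeros of the determinant stay within
$O(\varrho^{2})$ of its spectrum, and the argument principle preserves their
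number in each cluster. Every mode has
$[w,w]=|c|^{2}[1+O(\varrho^{2})]>0$. This excludes nonreal frequencies and
Jordan chains, both of which require $[w,w]=0$. The modes may thus be chosen
orthonormal with respect to $[\cdot,\cdot]$. Their coefficient vectors $c$ are
then orthonormal up to $O(\varrho^{2})$, which completes the proof of the
claim.

\textit{Modes of separate droplets.} By Eq.~(\ref{rigid}), the claim applies
to $\mathcal{L}^{0}$ and the vectors $\bar{w}_{\alpha}$, after an $O(\tau)$
correction of their normalization. It yields an $m$-dimensional space
$\mathcal{K}$ of exact modes of $\mathcal{L}^{0}$, with a real basis
$\bar{w}_{\alpha}+O(\varepsilon^{2})$. For a mode $w\in\mathcal{K}$, one has
$(\mathcal{L}^{0}-\omega\sigma)\chi_{a}w=O(\tau)$. The invertibility of the
compression, with $\mathcal{Y}$ built from $\mathcal{K}$, shows that
$\chi_{a}w$ is within $O(\tau)$ of $\mathcal{K}$. We therefore multiply the
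basis vector $\alpha=(a,i)$ by $\chi_{a}$, and orthonormalize within each
well. This gives real vectors
$w_{\alpha}=(u_{\alpha},v_{\alpha})=\bar{w}_{\alpha}+O(\varepsilon^{2})$,
each supported in one ball, such that
$[w_{\alpha},w_{\beta}]=\delta_{\alpha\beta}$ and
\begin{equation}
L_{+}^{0}u_{\alpha}=\sum_{\beta}v_{\beta}h_{\beta\alpha}+O(\tau),\qquad
L_{-}v_{\alpha}=\sum_{\beta}u_{\beta}h_{\beta\alpha}+O(\tau).  \label{local}
\end{equation}
The matrix $h_{\alpha\beta}=\langle w_{\alpha},\mathcal{L}^{0}w_{\beta}\rangle$
is symmetric, independent of $k$, and does not couple different wells. It
contains the anharmonicity to all orders. The operator
$\mathcal{L}^{0}-\sigma$ is $O(\varepsilon^{2})$ on both $w_{\alpha}$ and
$\bar{w}_{\alpha}$, so replacing the former by the latter changes $h-1$ by
$O(\varepsilon^{4})$. Equation (\ref{Kohn}) and an integration by parts then
give
\begin{equation}
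h_{ai,aj}=\frac{\delta_{ij}}{2}+\frac{1}{2N_{a}}\int_{B_{a}}
n\,\partial_{i}\partial_{j}V\,dx+O(\varepsilon^{4}).  \label{h}
\end{equation}

Equation (\ref{local}) has two further consequences:
\begin{equation}
\langle\phi,u_{\alpha}\rangle=O(\tau),\qquad
\langle u_{\alpha},v_{\beta}\rangle=\tfrac{1}{2}\delta_{\alpha\beta}+O(\tau).
\label{orth}
\end{equation}
The first follows from $L_{-}\phi=0$. For the second, the normalization gives
$\langle u_{\alpha},v_{\beta}\rangle=(\frac{1}{2}+J)_{\alpha\beta}$ with an
antisymmetric $J$. The symmetry of
$\langle u_{\alpha},L_{+}^{0}u_{\beta}\rangle$ requires $Jh+hJ=O(\tau)$, hence
$J=O(\tau)$.

\textit{The sum rule.} Define the block-diagonal matrix
$S_{\alpha\beta}=2\langle\bar{v}_{\alpha},u_{\beta}\rangle
=\delta_{\alpha\beta}+O(\varepsilon^{2})$. Up to $O(\tau)$, the first moments
of the density perturbation $2\phi u_{\beta}$ are $\sqrt{N_{a}}S_{ai,\beta}$.
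Both $s_{\alpha}=\bar{v}_{\alpha}-\sum_{\beta}S_{\alpha\beta}v_{\beta}$ and
$L_{-}s_{\alpha}$ are $O(\varepsilon^{2})$. On the other hand,
Eqs.~(\ref{rigid}), (\ref{local}) and (\ref{orth}) give
$\langle s_{\alpha},L_{-}s_{\beta}\rangle
=\frac{1}{2}(1-ShS^{T})_{\alpha\beta}+O(\tau)$. Therefore,
\begin{equation}
ShS^{T}=1+O(\varepsilon^{4}),\qquad\text{i.e.,}\qquad
S=\mathsf{R}h^{-1/2}+O(\varepsilon^{4}),  \label{sum}
\end{equation}
with an orthogonal block-diagonal matrix $\mathsf{R}=1+O(\varepsilon^{2})$.
In physical terms, these modes exhaust the Thomas-Reiche-Kuhn sum rule up to
$O(\varepsilon^{4})$, although they deviate from rigid shifts at order
$\varepsilon^{2}$.

\textit{Coupling between the droplets.} According to Eq.~(\ref{split}),
$\mathcal{L}(k)w_{\alpha}=\mathcal{L}^{0}w_{\alpha}+(2Zu_{\alpha},0)+O(\tau)$.
The integral of $\phi u_{\alpha}$ is $O(\tau)$. By Eq.~(\ref{K}), the
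potential which it creates in any ball is $O(\eta\varepsilon)$, with gradient
$O(\eta\varepsilon^{2})$. Thus
\begin{equation*}
2Zu_{\alpha}=\sum_{c}e_{c}\,t_{c\alpha}+O(\eta\varepsilon^{2}),\qquad
t=O(\eta\varepsilon).
\end{equation*}
The constant parts of the potential only rotate the phases of the droplets.
They are absorbed by the substitution
$w_{\alpha}\rightarrow w_{\alpha}+\sum_{c}(0,e_{c})(th^{-1})_{c\alpha}$. Because
$\mathcal{L}(k)(0,e_{c})$ and $\langle e_{c},u_{\alpha}\rangle$ are $O(\tau)$,
this substitution changes the normalization and the matrix $H$ by $O(\tau)$
only. The new vectors obey Eq.~(\ref{trial}) for $\mathcal{L}(k)$ with
$\varrho=O(\eta\varepsilon^{2}+\tau)$. Since $\eta\leq C\varepsilon^{2}$, the
frequencies equal, up to $O(\eta\varepsilon^{6}+\tau)$, the eigenvalues of
\begin{equation}
H_{\alpha\beta}=h_{\alpha\beta}+2\langle u_{\alpha},Zu_{\beta}\rangle .
\end{equation}

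To evaluate the last term, set
$u_{\beta}=\sum_{\alpha}\bar{u}_{\alpha}S_{\alpha\beta}+\nu_{\beta}$, where
$\nu_{\beta}=O(\varepsilon^{2})$. Two integrations by parts give
$2\langle\bar{u}_{\alpha},Z\bar{u}_{\beta}\rangle
=\frac{1}{2}\Phi_{\alpha\beta}+O(\tau)$. Up to $O(\tau)$, the function
$\phi\bar{u}_{\alpha}$ has zero integral, while $\phi\nu_{\beta}$ has zero
integral and zero first moments, by the definition of $S$. In the terms which
contain $\nu$, the Taylor expansion of $K$ thus starts to contribute at the
third order, and these terms are
$O(\eta\varepsilon^{3}\cdot\varepsilon^{2})$. If $V$ and $\phi$ are even with
respect to each site, $\mathcal{K}$ is invariant under the reflections, and
$w_{\alpha}$ may be chosen odd with respect to its site. The second moments
then vanish too, and the bound becomes $O(\eta\varepsilon^{6})$. Using
Eq.~(\ref{sum}), we find
\begin{equation*}
H=h+\tfrac{1}{2}h^{-1/2}\tilde{\Phi}h^{-1/2},\qquad
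H^{2}=h^{2}+\tfrac{1}{2}\left(h^{1/2}\tilde{\Phi}h^{-1/2}
+h^{-1/2}\tilde{\Phi}h^{1/2}\right),\qquad
\tilde{\Phi}\equiv\mathsf{R}^{T}\Phi\mathsf{R},
\end{equation*}
with errors $O(\eta\varepsilon^{5}+\tau)$, or $O(\eta\varepsilon^{6}+\tau)$ in
the even case. The terms linear in $h-1$ cancel in the parentheses, so that
$H^{2}=h^{2}+\tilde{\Phi}$ with the same accuracy. This proves Eq.~(\ref{HF})
with $\mathsf{A}=\mathsf{R}h^{2}\mathsf{R}^{T}$, and Eq.~(\ref{A}) follows
from Eq.~(\ref{h}).

\subsection{The acoustic branches}

In this subsection, $L_{\pm}$ and $X$ are taken at wave vector $k$, and
$Q=1-P$. By Eq.~(\ref{split}), condition (ii) holds for all $k$, and also for
$L_{+}^{0}$, with a constant that tends to $\kappa$. Together with
$L_{-}e_{a}=O(\tau)$, this implies $\mathsf{E}=O(\tau)$ and
$f_{a}=e_{a}+O(\tau)$. It also implies that both $L_{-}$ and
$\Gamma\equiv QL_{+}Q$ exceed $\kappa/2$ on the range of $Q$.

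For real $z$ with $|z|\leq\kappa^{2}/8$, the block
$Q(M-z)Q=L_{-}^{1/2}(\Gamma-zL_{-}^{-1})L_{-}^{1/2}$ is positive. Hence the
number of eigenvalues of $M$ below $z$ is the number of negative eigenvalues
of the Schur complement of this block,
\begin{equation}
\mathsf{E}^{1/2}\left[\mathsf{E}+2PXP-4PXQ\left(\Gamma-zL_{-}^{-1}\right)^{-1}
QXP\right]\mathsf{E}^{1/2}-z .  \label{Schur}
\end{equation}
We define $\mathsf{E}+2\mathsf{G}$ as the square bracket at $z=0$. Expression
(\ref{Schur}) then equals
$\mathsf{E}^{1/2}(\mathsf{E}+2\mathsf{G})\mathsf{E}^{1/2}-z[1+O(\tau)]$, and
counting its negative eigenvalues proves Eq.~(\ref{LF}). The error is a
relative one, so the result remains meaningful at $k\rightarrow0$. All other
eigenvalues of $M$ are at least $\kappa^{2}/8$.

It remains to compute $\mathsf{G}$. Completing the square shows that, for any
vectors $y_{a}$ with $Py_{a}=f_{a}$,
\begin{equation}
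(\mathsf{E}+2\mathsf{G})_{ab}=\langle y_{a},L_{+}y_{b}\rangle
-\langle QL_{+}y_{a},\Gamma^{-1}QL_{+}y_{b}\rangle .  \label{square}
\end{equation}
By (ii), Eq.~(\ref{response}) has a unique solution, and both $g_{a}$ and
$\mu_{a}'$ are $O(\lambda)$. By Eq.~(\ref{decay}), $g_{a}$ may be replaced by
$\chi_{a}g_{a}$ at the cost of $O(\lambda\tau)$. After this replacement,
\begin{equation*}
L_{-}g_{a}+2X(e_{a}+g_{a})=2N_{a}\mu_{a}'e_{a}+2Z(e_{a}+g_{a})+O(\lambda\tau)
\end{equation*}
in the entire cell. Choose $y_{a}=f_{a}+Qg_{a}$. Using $QL_{-}f_{a}=0$, and
the fact that $Pg_{a}$ and $\langle e_{a},L_{-}g_{b}\rangle$ are
$O(\lambda\tau)$, we obtain
\begin{gather}
\langle y_{a},L_{+}y_{b}\rangle=\mathsf{E}_{ab}+2N_{a}\mu_{a}'\delta_{ab}
+2\langle e_{a}+g_{a},Z(e_{b}+g_{b})\rangle+O(\lambda\tau),  \label{first} \\
QL_{+}y_{b}=2QZ(e_{b}+g_{b})+O(\lambda\tau)
=2\sum_{c,i}\sqrt{N_{b}N_{c}}\,F_{cb}^{i}\,Q\bar{v}_{ci}
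+O(\eta\varepsilon^{2}+\lambda\tau).  \label{second}
\end{gather}
In the last step, the potential created by $\rho_{b}$ was expanded around each
site, using $\int\rho_{b}\,dx=1+O(\tau)$. Its constant part is removed by $Q$.

Equation (\ref{first}) gives the first two terms of Eq.~(\ref{G}). Further,
Eq.~(\ref{rigid}) implies
$\Gamma Q\bar{u}_{ci}=\Omega_{i}^{2}Q\bar{v}_{ci}+O(\varepsilon^{2})$, whence
\begin{equation*}
\langle Q\bar{v}_{ci},\Gamma^{-1}Q\bar{v}_{c'j}\rangle
=\frac{\delta_{cc'}\delta_{ij}}{2\Omega_{i}^{2}}+O(\varepsilon^{2}).
\end{equation*}
As $F=O(\eta\varepsilon)$, the substitution of Eq.~(\ref{second}) in
Eq.~(\ref{square}) gives the third term of Eq.~(\ref{G}) and the stated
remainder.

\section{Results and discussion}

\subsection{The range of validity}
\label{validity}

Conditions (ii) and (iii) follow from (i) if the wells are isotropic
($\Omega_{i}=1$), $\hat{W}\geq0$, and
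\begin{equation}
\sup(W\ast n)-\inf(W\ast n)\leq b<1  \label{b}
\end{equation}
for a fixed $b$. The mean-field potential may thus be almost as large as the
level spacing in a well, while the single-band approximation requires it to
be much smaller.

To prove this, we use the harmonic approximation \cite{Simon}: as
$\varepsilon\rightarrow0$, the $j$-th periodic eigenvalue of
$-\frac{1}{2}\nabla^{2}+V$ tends to the $j$-th eigenvalue of $p$ uncoupled
harmonic wells. The lowest eigenvalue of $L_{-}$ is zero. By the min-max
principle, its eigenvalues number $p+1$ and $p+pd+1$ are at least $1-b-o(1)$
and $2-b-o(1)$, respectively. The first bound, along with
$L_{-}e_{a}=O(\tau)$ and $X\geq0$, gives (ii). Next,
$\mathcal{L}-\sigma\geq\mathrm{diag}(L_{-},L_{-})-\sigma$, and the eigenvalues
of the latter operator are those of $L_{-}$ shifted by $\pm1$. By the second
bound, at most $p+pd$ eigenvalues of $\mathcal{L}-\sigma$ lie below
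$(1-b)/2$. At least $p$ of them are below a negative constant. Indeed, on the
vectors $(tf,f)$, with $f$ in the span of $e_{a}$ and a small fixed $t>0$, the
quadratic form equals
$2t^{2}\langle f,Xf\rangle-[2t+O(\tau)]\|f\|^{2}\leq-t\|f\|^{2}$. This leaves
at most $m=pd$ eigenvalues near zero, which is (iii).

Such backgrounds exist. For $p=1$ and $\hat{W}\geq0$, take the positive
minimizer of the energy at a fixed bounded population $N$. The comparison with
a Gaussian gives $|\mu|\leq C$ and $\|\phi\|_{H^{1}}^{2}\leq CN$, hence
$\|W_{1}\ast n\|\leq CN$ for $d\leq3$. The stationary equation then gives
$\|\phi\|_{H^{2}}^{2}\leq CN$, and
$\sup|W\ast n|\leq C\lambda\|n\|_{H^{2}}+C\eta N\leq C\lambda N$. Thus (i) and
Eq.~(\ref{b}) hold for $\lambda N$ below a constant which does not depend on
the lattice depth. For stronger or attractive interactions, and for modulated
states, the results hold whenever (i)--(iii) do.

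\subsection{The uniform chain}

Consider the even 1D state with $p=1$, spacing $\Lambda=1/\varepsilon$, and
population $N$. The quasi-1D kernel has the tail
$W=\gamma|x|^{-3}[1-12\langle y^{2}\rangle/x^{2}+O(x^{-4})]$, where
$\langle y^{2}\rangle$ is the variance of the density along one transverse
axis, and $\gamma>0$ for the repulsive DDI. Let $\langle x^{2}\rangle$ be the
axial variance of a droplet. At fixed $\gamma$, the expansion of the integral
in Eq.~(\ref{HF}) yields
\begin{equation}
\omega_{\mathrm{HF}}^{2}(k)-\omega_{\mathrm{HF}}^{2}(0)
=\frac{24\gamma N}{\Lambda^{5}}\sum_{q>0}\frac{1-\cos(qk\Lambda)}{q^{5}}
\left[1+30\,\frac{\langle x^{2}\rangle-\langle y^{2}\rangle}{q^{2}\Lambda^{2}}
\right]+O(\varepsilon^{9}).  \label{chain}
\end{equation}
To this accuracy, the onsite nonlinearity and the anharmonicity enter only
through the static width of the droplets, which is a measurable quantity. The
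width correction is substantial. For thin, weakly interacting droplets it
amounts to $15\varepsilon^{2}$ in the term with $q=1$, which is about $0.28$
at $s=30$.

The leading term of Eq.~(\ref{chain}) gives
\begin{equation}
\omega_{\mathrm{HF}}^{2}(\pi/\Lambda)-\omega_{\mathrm{HF}}^{2}(0)
=\frac{93}{2}\zeta(5)\frac{\gamma N}{\Lambda^{5}}+O(\varepsilon^{7}).
\label{width}
\end{equation}
For $^{164}$Dy polarized perpendicular to a chain with spacing $266$~nm and
$s=30$, this term corresponds to a bandwidth of about $30$~Hz per atom in the
droplet.

Thus, the repulsive DDI makes the optical band rise from the center of the
zone to its edge. The relation printed in Ref.~\cite{source} has the opposite
sign, although a direct linearization of the Newton's equation adopted there
agrees with the leading term of Eq.~(\ref{chain}). Under the conditions of
Sec.~\ref{validity}, the optical band is the second one, because
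$M\geq L_{-}^{2}$ puts the third band above $2-b-o(1)$. Without the DDI this
band is exponentially narrow, by Eq.~(\ref{HF}). However, Eq.~(\ref{exact})
shows that it is never flat, and that it always falls toward the edge of the
zone. The inequality $\omega_{2}(\pi/\Lambda)>\omega_{2}(0)$ is therefore
impossible in the 1D GPE with any local repulsive nonlinearity, whatever the
shape and depth of the lattice. The same is true of a roton minimum in the
lowest band. Either feature provides a test for nonlocal interactions which
requires no fitting parameters.

The acoustic branch of the chain follows from Eqs.~(\ref{LF}) and (\ref{G}):
\begin{equation}
\omega_{\mathrm{LF}}^{2}=E(k)\left\{E(k)+2N\left[\mu'+U(k)\right]
-\frac{72\gamma^{2}N^{2}}{\Lambda^{8}}
\left[\sum_{q>0}\frac{\sin(qk\Lambda)}{q^{4}}\right]^{2}
+O(\varepsilon^{9})\right\},  \label{sound}
\end{equation}
where $E(k)$ is the lowest Bloch energy of $L_{-}$, and
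$U(k)\approx2\gamma\Lambda^{-3}\sum_{q>0}q^{-3}\cos(qk\Lambda)$ is the double
integral in Eq.~(\ref{G}). At $\gamma=0$, this reduces to the known
tight-binding expression in terms of the compressibility \cite{Kramer}. The
displacements always soften the density wave. Their contribution vanishes at
the center and at the edge of the zone, so to this order they change neither
the sound velocity nor the threshold of the period-doubling instability, in
agreement with Ref.~\cite{source}.

\subsection{Modulated and two-dimensional backgrounds}

A background with $p$ droplets per cell carries $p$ low-frequency branches,
and $p$ optical ones for each axis of the wells that satisfies (iii). At
$k\neq0$ the matrix $\mathsf{E}$ is positive definite. Expression
(\ref{Schur}) at $z=0$ then shows that the number of unstable modes is exactly
the number of negative eigenvalues of $\mathsf{E}+2\mathsf{G}$. The optical
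branches never become unstable.

For a double-periodic chain with site spacing $\Lambda$ and populations
$N_{1,2}$, Eq.~(\ref{HF}) gives
\begin{equation}
\omega_{\pm}^{2}=\frac{D_{1}+D_{2}}{2}\pm
\sqrt{\frac{(D_{1}-D_{2})^{2}}{4}+N_{1}N_{2}\,\Sigma_{\mathrm{o}}^{2}}
+O(\varepsilon^{7}),\qquad
D_{a}=\mathsf{A}_{aa}-N_{a}\Sigma_{\mathrm{e}},
\end{equation}
where $\Sigma_{\mathrm{e}}$ and $\Sigma_{\mathrm{o}}$ are the sums of
$24\gamma\Lambda^{-5}q^{-5}\cos(qk\Lambda)$ over even and odd $q>0$,
respectively.

For a planar array in three-dimensional space, replacing the droplets by
points turns $\Phi(k)$ into a point-dipole matrix of the kind used in
Ref.~\cite{DiLiberto}, weighted by the populations. Equation (\ref{HF})
justifies such a description for coherent many-atom droplets, and supplies
its finite-size correction. It also yields a simple constraint. The dipolar
kernel is a harmonic function away from the origin, so
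$\mathrm{tr}\,\Phi(k)=0$ for isotropic wells, for any shapes of the droplets
and any direction of the dipoles. The sum of the $3p$ squared optical
frequencies is then independent of $k$, up to the remainder in
Eq.~(\ref{HF}).

\section{Conclusions}

The optical and acoustic phonon bands of a dipolar BEC in a deep OL have been
derived from the continuous GPE, with error bounds, for 1D and 2D lattices and
any number of droplets per period. The dipolar dispersion of the optical bands
is fixed by the static density up to a relative error $O(\varepsilon^{3})$, or
$O(\varepsilon^{4})$ for symmetric states. In the 1D system with contact
repulsion, the direction of every band has been determined exactly. This makes
the inversion of the optical band a sharp signature of the DDI.

The results pertain to linear excitations in the mean-field theory. The
deep-lattice relations are asymptotic, and the constants in their remainders
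have not been evaluated. Equation (\ref{HF}) does not resolve the crossover in
which the DDI is as small as the tunneling, and the existence of modulated
backgrounds has been assumed rather than proved. Natural extensions include
patterns with empty sites, resonances at which condition (iii) fails and the
optical phonons hybridize with internal modes of the droplets, and the effect
of quantum fluctuations on the ordering of the bands.

\end{document}
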